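\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\crs}{cr}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cof}{\rightarrowtail}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\e}{\epsilon}
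\newcommand{\g}{\gamma}

\title[Continuous clusters of type $D$]{A short proof of the cluster structure\\ in continuous type $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Igusa and Todorov that discrete laminations of the punctured disk are clusters in the continuous cluster category of type $D$. Cutting along one tagged arc turns every mutation into the flip of a quadrilateral. The exchange triangles and their approximation properties then come from long exact sequences in the Frobenius categories which are used to define compatibility.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

This paper concerns the continuous cluster category $\cC_\pi^\psi$ of Igusa and Todorov \cite{ITD}. One starts with the continuous Frobenius category $\cF_\pi$, whose indecomposable objects are the chords of a circle, and lets $\psi$ be the rotation by $\pi$. Then $\cC_\pi^\psi$ is the stable category of the category $\cF_\pi^\psi$ of equivariant objects. It has \emph{regular} indecomposable objects, given by antipodal pairs of chords, and \emph{singular} ones, given by diameters with a sign. These are continuous versions of the tagged arcs of \cite{FST,S}. A \emph{cluster} is a maximal compatible set of indecomposable objects which is discrete. We reprove the main theorem of \cite{ITD}, which consists of the following statements.
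\begin{enumerate}
\item $\cF_\pi^\psi$ is a Krull--Schmidt Frobenius category whose indecomposable objects are the regular and singular objects. (We prove this for the general finite group actions of \cite[Theorems 1.4.6, 1.5.9 and Appendix]{ITD}.)
\item Each object $T$ of a cluster $\cL$ can be replaced by exactly one other object $T^\ast$ to give a cluster \cite[Theorem 2.6.5]{ITD}.
\item As in \cite{BIRS}, $T$ and $T^\ast$ are related by two distinguished triangles given by minimal $\add(\cL\backslash T)$-approximations. Their middle terms are indecomposable exactly when $\cL$ has two singular objects and $T$ is one of them \cite[Theorem 3.0.1]{ITD}.
\end{enumerate}

In \cite{ITD}, (2) is deduced from a classification of all laminations and has six cases. The proof of (3) lists the morphisms between compatible objects, computes three families of distinguished triangles with their signs, and treats four kinds of mutation separately, three of them by the octahedral axiom. We replace these steps with two observations.

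First, a cluster has at least two singular objects. So we can cut the punctured disk along one which is different from $T$. What remains is an unpunctured polygon, with infinitely many vertices, in which all six cases are the same flip.

Second, compatibility is defined by the vanishing of $\Ext^1$ in full subcategories $\cF_b^\psi\subset\cF_\pi^\psi$ for $b$ close to $\pi$. We therefore construct the exchange sequences in these subcategories. No single $b$ works for a whole cluster. But the approximation property is tested on one object at a time, and \emph{$b$ may depend on the test object}. Thus (3) follows from two long exact sequences.

The techniques have precedents. The argument with a one-dimensional extension group is the one used for exchange pairs in \cite{BMRRT}. \c{C}anak\c{c}\i, Kalck and Pressland \cite{CKP} discard extensions in the cluster categories of completed infinity-gons in order to make triangulations rigid, and our use of $\cF_b^\psi$ is in the same spirit. The cut is a continuous form of the fact that, in the cluster complex of type $D_n$, the link of a vertex at a tip of the fork has type $A_{n-1}$ \cite{FZ}. For (1) we use standard Clifford theory and claim no new method; see \cite{RR,D,Su,Z}. Other infinite categories of type $D$ are discussed in \cite{MRZ}.

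Section 1 proves (1), Section 2 proves (2) and Section 3 proves (3). Apart from generalities on exact and Krull--Schmidt categories, the only input is the construction of the type $A$ categories $\cF_b$ in \cite{ITF}, which is also the starting point of \cite{ITD}. We use no result of \cite{ITD}. We do not revisit its further results on nondiscrete laminations, octahedra, subquotients of type $D_n$ and clusters for rotations of odd order.

\section{Construction of the Frobenius category}

\subsection{Action of a finite group}

Let $R$ be a discrete valuation ring with uniformizer $u$ and residue field $K$. Let $\cF$ be the additive $R$-category generated by a cyclic poset $\cX$. This means that, for $X,Y\in\cX$, the module $\cF(X,Y)$ is freely generated by a \emph{basic morphism} $f_{XY}$, that $f_{XX}=1$, and that $f_{YZ}f_{XY}=u^{c(X,Y,Z)}f_{XZ}$ for some integer $c(X,Y,Z)\ge0$. Since $\End(X)=R$ is local, $\cF$ is Krull--Schmidt and idempotent complete. If $X\cong Y$ then $f_{XY}$ is an isomorphism, and a composition of basic isomorphisms is basic.

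Suppose that $\cF$ is a Frobenius category. Let $G$ be a finite group, of order $n$ invertible in $R$, which acts on $\cX$ preserving $c$ and the set of projective objects. Then $G$ acts on $\cF$, sending basic morphisms to basic morphisms.

This action is exact, since a sequence $A\to B\to C$ is exact whenever $\cF(P,-)$ makes it short exact for every projective $P$. Indeed, a deflation $P\onto C$ then factors through $B$, so $B\to C$ is a deflation \cite[Proposition 7.6]{Bu}. The induced map from $A$ to its kernel is a deflation for the same reason. The kernel of that map is zero since it receives no nonzero map from a projective.

\begin{defn}
An object of $\cF^G$ is an object $Y$ of $\cF$ with isomorphisms $\xi_\g:\g Y\to Y$, $\g\in G$, satisfying $\xi_{\alpha\beta}=\xi_\alpha\circ\alpha\xi_\beta$. Morphisms are required to commute with the $\xi_\g$. Let $F:\cF^G\to\cF$ be the forgetful functor. A sequence is \emph{exact} if its image under $F$ is exact. For $X\in\cF$, let $SX=\bigoplus_\g\g X$, where $\xi$ permutes the summands.
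\end{defn}

Kernels, cokernels, pushouts and pullbacks of equivariant maps, when they exist in $\cF$, inherit unique equivariant structures. So $\cF^G$ is an idempotent complete exact category. The exact functor $S$ is adjoint to $F$ on both sides: $f:X\to FY$ corresponds to $(\xi_\g\circ\g f)_\g:SX\to Y$, and $g:FY\to X$ corresponds to $(\g g\circ\xi_\g^{-1})_\g:Y\to SX$. The resulting composition $Y\to SFY\to Y$ is multiplication by $n$. Therefore \emph{$Y$ is a direct summand of $SFY$}.

\begin{thm}\label{thm:frob}
$\cF^G$ is a Frobenius category. An object $Y$ is projective if and only if $FY$ is projective, that is, if and only if $Y$ is a summand of $SP$ for a projective $P$. Furthermore,
\begin{equation}\label{eq:adj}
\Ext^1(SX,Y)\cong\Ext^1(X,FY),\qquad \Ext^1(Y,SX)\cong\Ext^1(FY,X).
\end{equation}
\end{thm}

\begin{proof}
Both $S$ and $F$ have exact left and right adjoints, so both preserve projectives and injectives. Since $Y$ is a summand of $SFY$, it is projective, or injective, exactly when $FY$ is. A deflation $P\onto FY$ gives a deflation $SP\onto SFY\onto Y$. So there are enough projectives and, dually, enough injectives. For \eqref{eq:adj}, apply $S$ to a projective and an injective resolution of $X$.
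\end{proof}

\subsection{Krull--Schmidt theorem}

For $X\in\cX$ put $H_X=\{h\in G\mid hX\cong X\}$. For $h\in H_X$, the basic isomorphisms $\g hX\to\g X$ form an automorphism $\rho_h$ of $SX$, and $\rho_h\rho_k=\rho_{hk}$. So the group algebra $RH_X$ acts on $SX$. Let $S_eX$ be the image of an idempotent $e\in RH_X$.

We assume that each $RH_X$ is a product of matrix algebras over $R$. This includes both situations of \cite{ITD}: when $H_X$ is abelian and $R$ contains the $n$th roots of unity, and when $H_X$ is arbitrary and $R=\CC[[t]]$. For primitive $e$, the objects $S_eX$ are those induced from $X$ and an irreducible representation of $H_X$. For example, $e=|H_X|^{-1}\sum\lambda(h)h$ gives the object $S_\lambda X$ of \cite{ITD} for a character $\lambda$.

\begin{thm}\label{thm:KS}
Every object of $\cF^G$ is a finite direct sum of objects $S_eX$ with $X\in\cX$ and $e$ primitive. These have local endomorphism rings. Up to isomorphism, they are classified by the $G$-orbit of the isomorphism class of $X$ and, for a fixed representative $X$, by the matrix factor of $RH_X$ which contains $e$.
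\end{thm}

\begin{proof}
Put $H=H_X$. By adjunction, $\Lambda=\End(SX)=\bigoplus_\g\cF(\g X,X)$, and the summands with $\g\in H$ form the subring $RH$. Let $J$ be the ideal of all $\varphi\in\Lambda$ for which $F\varphi$ lies in the radical of $\cF$. Equivalently, no component $\g X\to X$ of $\varphi$ is an isomorphism. Thus $\Lambda/J=KH$. Since $F$ reflects isomorphisms, $J$ lies in the radical of $\Lambda$.

For primitive $e$ we have $e\Lambda e/eJe=K$, so $\End(S_eX)=e\Lambda e$ is local. Also, $S_eX\cong S_{e'}X$ if and only if $eKH\cong e'KH$, which means that $e,e'$ lie in the same matrix factor. Writing $1\in RH$ as a sum of orthogonal primitive idempotents decomposes $SX$. Any object $Y$ is a summand of $SFY$, so it is a sum of objects $S_eX$ by the Krull--Schmidt theorem. Finally, $SX$ depends only on the orbit of the isomorphism class of $X$, and this orbit can be read from $FS_eX$.
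\end{proof}

\subsection{The continuous Frobenius category}

From now on $R=R_0[u]$ with $u^2=t$, where $R_0$ is a discrete valuation ring with uniformizer $t$, and $\operatorname{char}K\ne2$. We recall the categories of \cite{ITF}.

A \emph{chord} is an unordered pair of points, possibly equal, of $\RR/2\pi\ZZ$. Two chords \emph{cross} if their four endpoints are distinct and alternate around the circle. A \emph{lift} of a chord is a pair of real numbers $x\le y\le x+2\pi$ representing it. The lifts of one chord form an orbit of $\sigma(x,y)=(y,x+2\pi)$, which is a chain in the product order on $\RR^2$.

The category $\cF_\pi$ has one indecomposable object $E(x,y)=E(y,x+2\pi)$ for each chord. For lifts $(x,y)\le(z,w)$ there is a morphism $\iota:E(x,y)\to E(z,w)$, and these morphisms compose as in the poset. Applying $\sigma$ to both lifts does not change $\iota$, and applying it only to the target multiplies $\iota$ by $u$. The basic morphism is the map $\iota$ for the least possible lift of the target. (The two isomorphic copies of each object in \cite{ITD} have been identified by the basic isomorphism. This changes the categories below only by equivalences.)

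In \cite{ITF}, $E(x,y)$ is realized as a sum $P_x\oplus P_y$ of two indecomposable projective representations of the circle over $R_0$, and $\iota$ acts diagonally. A sequence is \emph{exact} if it is split exact as a sequence of representations. In particular the \emph{rank} of an object, by which we mean its number of indecomposable summands, is additive on exact sequences.

For $0<b\le\pi$ we always write $\theta=\pi-b$. Let $\cF_b\subseteq\cF_\pi$ be the full additive subcategory generated by the $E(x,y)$ with $\theta\le y-x\le2\pi-\theta$.

\begin{thm}[{\cite[Section 2]{ITF}}]
The exact sequences of $\cF_\pi$ with all terms in $\cF_b$ make $\cF_b$ a Frobenius category. Its indecomposable projective-injective objects are the $E(x,x+\theta)$.
\end{thm}

For $E(x,y)\in\cF_b$, the sequence
\begin{equation}\label{eq:hull}
E(x,y)\xrightarrow{\binom{\iota}{-\iota}}E(y-\theta,y)\oplus E(x,x+2\pi-\theta)\xrightarrow{(\iota,\iota)}E(y-\theta,x+2\pi-\theta)
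\end{equation}
splits in each coordinate. So it is exact, and its middle term is projective-injective.

Let $G=\{1,\psi\}$, where $\psi$ is rotation by $\pi$. It fixes exactly the diameters. Write $\cF_b^\psi$ for $\cF_b^G$. Theorems \ref{thm:frob} and \ref{thm:KS} give the following.

\begin{cor}
$\cF_b^\psi$ is a Krull--Schmidt Frobenius category. Its indecomposable objects are
\begin{enumerate}
\item the \emph{regular} objects $SE(x,y)\cong SE(x+\pi,y+\pi)$ with $\theta\le y-x<\pi$, and
\item the \emph{singular} objects $Z_\pm(x)=(E(x,x+\pi),\pm1)$ with $x\in\RR/\pi\ZZ$.
\end{enumerate}
The projective ones are the regular objects with $y-x=\theta$. Also, $SE(x,x+\pi)\cong Z_+(x)\oplus Z_-(x)$.
\end{cor}

Since $\psi$ fixes every morphism between two diameters and $2$ is invertible, we have
\begin{equation}\label{eq:sign}
\Hom(Z_\e(x),Z_{-\e}(y))=0.
\end{equation}
Let $\cC_b^\psi$ be the stable category of $\cF_b^\psi$. It is triangulated, and every exact sequence of $\cF_b^\psi$ gives a distinguished triangle \cite{H}.

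\section{Clusters of continuous type $D$}

In this section and the next, an \emph{indecomposable} is an indecomposable object of $\cC_\pi^\psi$, taken up to isomorphism. So it is $SE(x,y)$ with $0<y-x<\pi$, or $Z_\pm(x)$. It lies in $\cF_b^\psi$ for all $b$ close to $\pi$. We write $\Ext_b^1(X,Y)=\cC_b^\psi(X,Y[1])$ for the extension group in $\cF_b^\psi$.

\subsection{Compatibility}

The following is the definition used in \cite{ITD}.

\begin{defn}
Indecomposables $X,Y$ are \emph{compatible} if $\Ext^1_b(X,Y)$ and $\Ext^1_b(Y,X)$ vanish for all $b<\pi$ sufficiently close to $\pi$.
\end{defn}

\begin{prop}\label{prop:cross}
For $b<\pi$ sufficiently close to $\pi$, the $R$-modules $\Ext_b^1(X,Y)$ and $\Ext_b^1(Y,X)$ have the same length $\crs(X,Y)$, which is given as follows.
\begin{enumerate}
\item $\crs(SE(x,y),Y)$ is the number of summands of $FY$ whose chords cross $(x,y)$.
\item $\crs(Z_\e(x),Z_{\e'}(y))$ is $1$ if $\e\ne\e'$ and $x\ne y$ in $\RR/\pi\ZZ$, and is $0$ otherwise.
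\end{enumerate}
In particular, every indecomposable is compatible with itself.
\end{prop}

\begin{proof}
Let $E'$ be a chord in $\cF_b$. The group $\Ext^1(E',E(x,y))$ in $\cF_b$ is the cokernel of the map obtained by applying $\Hom(E',-)$ to the second arrow of \eqref{eq:hull}. The target of this map is spanned by the morphisms $\iota$ from the lifts $(z,w)\le(y-\theta,x+2\pi-\theta)$ of $E'$. These are the multiples of the generator by $1,u,u^2,\dots$. The image is spanned by those with $w\le y$ or $z\le x$. So the length of the cokernel is the number of lifts with
\[
x<z\le y-\theta,\qquad y<w\le x+2\pi-\theta.
\]
For small $\theta>0$ this is the number of lifts with $x<z<y<w<x+2\pi$. It is $1$ if the chords cross and $0$ if they do not. Now (1) follows from \eqref{eq:adj}.

For (2), consider \eqref{eq:hull} for the diameter $E(y,y+\pi)$. The involution $\psi$ exchanges the two middle summands. After this exchange, it negates the first map and fixes the second. Giving the middle term $-\e$ times the exchange as its equivariant structure, we obtain an exact sequence $Z_\e(y)\cof P\onto Z_{-\e}(y-\theta)$ with $P$ injective. By \eqref{eq:sign}, $\Ext_b^1(Z_\e(x),Z_\e(y))=0$. Hence
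\[
\Ext_b^1(Z_{-\e}(x),Z_\e(y))\cong\Ext^1_b(SE(x,x+\pi),Z_\e(y))\cong\Ext^1(E(x,x+\pi),E(y,y+\pi)).
\]
Two diameters cross exactly when they are distinct, and (2) follows.
\end{proof}

\subsection{Laminations}

Let $\cH$ be the set of indecomposables. As in \cite{ITD}, we give it the quotient topology from
\[
\{(x,y,\e)\in\RR^2\times\{+,-\}\mid x<y\le x+\pi\},
\]
where $(x,y,\e)$ maps to $SE(x,y)$ if $y<x+\pi$, and to $Z_\e(x)$ if $y=x+\pi$. Points of $\cH$ are closed, and the \emph{length} $\ell=y-x$ is a continuous function on $\cH$.

\begin{defn}
A \emph{lamination} is a maximal set of pairwise compatible indecomposables. A \emph{cluster} is a lamination which is discrete as a subspace of $\cH$.
\end{defn}

\begin{lem}\label{lem:finite}
A lamination $\cL$ is a cluster if and only if, for every $\delta>0$, it has only finitely many objects of length at least $\delta$.
\end{lem}

\begin{proof}
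Fix an indecomposable $Y$. By Proposition \ref{prop:cross}, the point $(x,y,\e)$ is incompatible with $Y$ exactly when $(x,y)$ crosses a chord of $FY$ and, in case $Y$ is singular of sign $\e$, also $y<x+\pi$. This is an open condition. By maximality, $\cL$ is the set of points compatible with all of its members, so it is closed. The set $\{\ell\ge\delta\}$ is compact, being the image of the set where $0\le x\le\pi$ and $\delta\le y-x\le\pi$. So it meets a closed discrete set in finitely many points. The converse holds since the sets $\{\ell>\delta\}$ are open and points are closed.
\end{proof}

\begin{lem}\label{lem:one}
Every cluster $\cL$ contains a singular object.
\end{lem}

\begin{proof}
Suppose not, and choose $SE(x,y)\in\cL$ of maximal length. If $Z_+(x)$ were incompatible with $SE(z,w)\in\cL$, then after translating by a multiple of $\pi$ we would have $z<x<w$. The chords $(z,w)$ and $(x,y)$ do not cross, so $y\le w$ and $SE(z,w)$ would be longer. Thus $Z_+(x)$ is compatible with all of $\cL$ and belongs to $\cL$, a contradiction.
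\end{proof}

\subsection{Cutting along a singular object}

Fix a singular object $Z$. After rotating the coordinates we may assume $Z=Z_\e(0)$. Give $C=[0,\pi]\cup\{\infty\}$ the cyclic order in which $\infty$ comes after $\pi$ and before $0$. We think of $\infty$ as the puncture. An \emph{edge} is a two-element subset of $C$, and crossing of edges is defined as for chords. The \emph{length} of $\{x,y\}\subset[0,\pi]$ is $|x-y|$, and edges containing $\infty$ have length $\pi$. The \emph{boundary edges} $\{0,\infty\}$ and $\{\pi,\infty\}$ cross nothing. The other edges are \emph{diagonals}. The endpoints of a diagonal divide the rest of $C$ into two nonempty intervals.

\begin{lem}\label{lem:cut}
The indecomposables other than $Z$ which are compatible with $Z$ correspond bijectively to the diagonals of $C$ by
\[
SE(x,y)\leftrightarrow\{x,y\},\qquad Z_\e(z)\leftrightarrow\{z,\infty\},\qquad Z_{-\e}(0)\leftrightarrow\{0,\pi\},
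\]
where $0\le x<y\le\pi$, $y-x<\pi$ and $0<z<\pi$. The bijection preserves length. For two such objects, $\crs$ is $1$ if their diagonals cross and $0$ otherwise.
\end{lem}

\begin{proof}
We apply Proposition \ref{prop:cross}. A regular object is compatible with $Z$ exactly when its two chords do not cross the diameter $(0,\pi)$. Then one chord has its endpoints in $[0,\pi]$ and the other in $[\pi,2\pi]$. Chords in opposite half circles do not cross. A chord $(x,y)$ in the first half circle crosses the diameter at $z\in[0,\pi)$ exactly when $x<z<y$. This proves all the assertions involving a regular object. The others are Proposition \ref{prop:cross}(2).
\end{proof}

Let $\cL$ be a cluster containing $Z$. Let $\Delta$ consist of the two boundary edges and the diagonals corresponding to $\cL\backslash Z$. Then $\Delta$ is a maximal set of noncrossing edges, and it has finitely many members of length at least $\delta$ for each $\delta>0$.

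\begin{lem}\label{lem:triangle}
Let $\{p,q\}\in\Delta$, and let $I$ be a nonempty open interval of $C$ with ends $p,q$. Then there is a point $r\in I$ with $\{p,r\},\{r,q\}\in\Delta$.
\end{lem}

\begin{proof}
Order $\overline I=I\cup\{p,q\}$ linearly from $p$ to $q$. Call a member of $\Delta$ \emph{inner} if it has an endpoint in $I$. Its other endpoint then lies in $\overline I$, so it spans a subinterval of $\overline I$. An inner edge exists: otherwise $\{p,r\}$, for $r\in I$, would cross nothing in $\Delta$ and would be inner by maximality.

Fix an inner edge $\alpha$, and consider an inner edge whose span contains $\alpha$. Either it contains $\infty$, or the real interval between its endpoints contains one of $\alpha$ and $\{p,q\}$. So its length is at least the smaller of the lengths of these two edges. There are only finitely many such edges. Hence there is an inner edge $\{s,t\}$, with $s<t$ in $\overline I$, whose span is maximal under inclusion.

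Every inner edge now lies in one of the subintervals $[p,s]$, $[s,t]$, $[t,q]$ of $\overline I$. So no member of $\Delta$ crosses an edge with both endpoints in $\{p,s,t,q\}$, and all these edges belong to $\Delta$. The four points cannot be distinct, since $\{p,t\}$ and $\{s,q\}$ would then cross. Therefore exactly one of $s,t$ lies in $I$, and we take it for $r$.
\end{proof}

\begin{thm}\label{thm:flip}
Every cluster $\cL$ has at least two singular objects. For each $T\in\cL$ there is exactly one indecomposable $T^\ast\notin\cL$ which is compatible with $\cL\backslash T$, and $\crs(T,T^\ast)=1$. Consequently, $T^\ast$ is the unique object other than $T$ for which $\cL^\ast=(\cL\backslash T)\cup\{T^\ast\}$ is a cluster.
\end{thm}

\begin{proof}
Cut along the singular object given by Lemma \ref{lem:one}. Lemma \ref{lem:triangle}, applied to the boundary edge $\{0,\infty\}$, gives $0<r\le\pi$ with $\{0,r\},\{r,\infty\}\in\Delta$. A second singular object is given by $\{r,\infty\}$ if $r<\pi$, and by $\{0,r\}$ if $r=\pi$.

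So we may cut along a singular object $Z\in\cL$ different from $T$. Then $T$ is a diagonal $\{p,q\}$. Applying Lemma \ref{lem:triangle} on both sides gives a quadrilateral $p,r,q,r'$ whose four sides lie in $\Delta$.

An indecomposable outside $\cL$ which is compatible with $\cL\backslash T$ is the same as a diagonal which crosses $\{p,q\}$ and no other member of $\Delta$. Such a diagonal has one endpoint on each side of $\{p,q\}$. The endpoint on the side of $r$ must equal $r$, since otherwise the diagonal crosses $\{p,r\}$ or $\{r,q\}$. Similarly, the other endpoint is $r'$. Conversely, the same argument shows that $\{p,q\}$ is the only edge which crosses $\{r,r'\}$ and no side of the quadrilateral. So $T^\ast=\{r,r'\}$ exists and is unique, and $\crs(T,T^\ast)=1$ by Lemma \ref{lem:cut}.

It follows that $\cL$ and $\cL^\ast$ are the only laminations containing $\cL\backslash T$. By Lemma \ref{lem:finite}, $\cL^\ast$ is a cluster.
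\end{proof}

\begin{rem}
The four kinds of mutation in \cite{ITD} are distinguished by whether the quadrilateral has $\infty$ as a vertex and whether it has both $0$ and $\pi$ as vertices. The exceptional mutation is the one in which all three points are vertices.
\end{rem}

\section{Cluster structure}

Fix a cluster $\cL$ and $T\in\cL$. Let $T^\ast$ be given by Theorem \ref{thm:flip}, and put $\cD=\cL\backslash T=\cL^\ast\backslash T^\ast$. It remains to prove the following.

\begin{thm}\label{thm:main}
There are distinguished triangles
\[
T\to X\to T^\ast\to T[1]\quad\text{and}\quad T[-1]\to T^\ast\to Y\to T
\]
in $\cC_\pi^\psi$ such that $T\to X$ is a minimal left $\add\cD$-approximation and $Y\to T$ is a minimal right $\add\cD$-approximation. Each of $X,Y$ is indecomposable if and only if $\cL$ has exactly two singular objects and $T$ is one of them.
\end{thm}

\subsection{Exchange sequences}

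We first work in the Frobenius category.

\begin{lem}\label{lem:exchange}
There is an exact sequence $T\cof X\onto T^\ast$ in $\cF_\pi^\psi$, with $X\in\add\cD$, whose maps are a left and a right $\add\cD$-approximation in $\cF_\pi^\psi$.
\end{lem}

\begin{proof}
Since $\crs(T^\ast,T)=1$, there is a nonsplit exact sequence $T\cof X\onto T^\ast$ in $\cF_a^\psi$ for some $a<\pi$. It remains exact and nonsplit in $\cF_b^\psi$ for $a\le b\le\pi$. Since $X\in\cF_a^\psi$, no summand of $X$ is projective in $\cF_\pi^\psi$.

Let $U\in\cD\cup\{T,T^\ast\}$. For $b<\pi$ close enough to $\pi$, depending on $U$, Proposition \ref{prop:cross} computes the $\Ext$ groups in the exact sequences
\begin{gather}
\Hom(X,U)\to\Hom(T,U)\to\Ext_b^1(T^\ast,U)\to\Ext_b^1(X,U)\to\Ext_b^1(T,U),\label{eq:les1}\\
\Hom(U,X)\to\Hom(U,T^\ast)\to\Ext_b^1(U,T)\to\Ext_b^1(U,X)\to\Ext_b^1(U,T^\ast).\label{eq:les2}
\end{gather}
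The $\Hom$ groups are those of $\cF_\pi^\psi$, since $\cF_b^\psi$ is a full subcategory.

If $U\in\cD$, the third and fifth terms of both sequences vanish. So the first map of each sequence is onto, and every summand of $X$ is compatible with $U$.

Take $U=T$ in \eqref{eq:les1}. The second map sends the identity to the class of our nonsplit sequence, so it is onto the module $\Ext_b^1(T^\ast,T)$ of length one. As $\Ext_b^1(T,T)=0$, we get $\Ext_b^1(X,T)=0$. Taking $U=T^\ast$ in \eqref{eq:les2} gives $\Ext_b^1(T^\ast,X)=0$ in the same way.

Thus each indecomposable summand of $X$ is compatible with all of $\cL$ and all of $\cL^\ast$. By maximality it lies in $\cL\cap\cL^\ast=\cD$. The surjections above are the approximation properties.
\end{proof}

\subsection{Exchange triangles}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:exchange}, applied to $(\cL,T)$ and to $(\cL^\ast,T^\ast)$, gives exact sequences
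\[
T\xrightarrow{f}X\xrightarrow{g}T^\ast,\qquad T^\ast\to Y\to T.
\]
These yield the two triangles. The approximation properties pass to $\cC_\pi^\psi$ since the quotient functor is full.

Since $T^\ast$ is not a summand of $X$, the map $g$ lies in the radical of $\cC_\pi^\psi$. If an endomorphism $\varphi$ of $X$ in $\cC_\pi^\psi$ satisfies $\varphi f=f$, then $1-\varphi$ factors through $g$, so $\varphi$ is invertible. Thus $f$ is left minimal. Dually, $Y\to T$ is right minimal.

For the last assertion we use the rank of the underlying object of $\cF_\pi$. It is $2$ for regular objects and $1$ for singular objects. Both $X$ and $Y$ have rank equal to the sum of the ranks of $T$ and $T^\ast$. So, if either is indecomposable, then $T$ and $T^\ast$ are both singular.

Conversely, suppose that both are singular. Being incompatible, they are $Z_\e(x)$ and $Z_{-\e}(y)$ with $x\ne y$. The only singular objects compatible with both are $Z_{-\e}(x)$ and $Z_\e(y)$, and these are incompatible with each other. So $\cD$ contains exactly one singular object $Z$. If the rank two object $X\in\add\cD$ were decomposable, it would be $Z\oplus Z$. Then $f=0$ or $g=0$ in $\cF_\pi^\psi$ by \eqref{eq:sign}, which is impossible in an exact sequence with nonzero end terms. So $X$ is indecomposable, and so is $Y$ by symmetry.

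We have just seen that $\cD$ has exactly one singular object when $T$ and $T^\ast$ are singular. The converse holds because $\cL$ and $\cL^\ast$ each have at least two. So $T$ and $T^\ast$ are both singular exactly when $\cL$ has two singular objects and $T$ is one of them.
\end{proof}

\end{document}
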